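# Sharp triviality theorems for expanding Ricci almost solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal form of the Pigola–Rigoli–Rimoldi–Setti triviality theorem for expanding gradient Ricci almost solitons. We remove the lower bound on the soliton function and determine the exact threshold for the growth of $|\nabla f|$, including the constant. We also determine how far the sign condition on $\langle\nabla f,\nabla\lambda\rangle$ can be relaxed. For expanding Ricci solitons we improve the Munteanu–Wang potential estimate to an asymptotic formula with bounded error.

## 1. Introduction

Throughout, $(M^n,g)$ is complete and connected, $n\ge2$, and $f,\lambda\in C^\infty(M)$ satisfy
$$\operatorname{Ric}+\nabla^2f=\lambda g,\qquad \lambda<0 .$$
Such an *expanding gradient Ricci almost soliton* is *trivial* if $f$ is constant. Fix $o\in M$ and write $r=d(o,\cdot)$ and $B_R=B(o,R)$. For $\theta\ge0$ consider the condition
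$$(n-2)\langle\nabla f,\nabla\lambda\rangle\le\theta\,|\lambda|\,|\nabla f|^2. \tag{$H_\theta$}$$
Thus $(H_0)$ says that $n=2$ or $\langle\nabla f,\nabla\lambda\rangle\le0$.

### Known results

The first main theorem of Pigola, Rigoli, Rimoldi and Setti [PRRS, Theorem 0.2 of the arXiv version] proves triviality under $(H_0)$ and the bounds
$$-B(1+r^2)^{\alpha/2}\le\lambda\le-A(1+r^2)^{-\mu/2},\qquad |\nabla f|^2=o(r^\sigma),$$
with $O(1)$ in place of $o(1)$ if $\sigma=0$. Here $A,B>0$, $\alpha>-2$, $0\le\sigma\le2/3$, and
$$\min\{0,-\alpha\}\le\mu\le1-\sigma-\tfrac12\max\{\sigma,\alpha\}.$$
At best, this allows $|\nabla f|=o(r^{(1-\mu)/3})$ when $\mu<1$, and bounded $|\nabla f|$ when $\mu=1$. I know of no later improvement for nonconstant $\lambda$.

For constant $\lambda=-1/2$, Munteanu and Wang [MW, Theorem 5.1] proved that a nontrivial soliton satisfies
$$\tfrac14r^2-Cr^{3/2}\sqrt{\log r}\le\max_{\partial B_r}(-f)\le\tfrac14r^2+Cr\qquad(r>2). \tag{1.1}$$
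This strengthens a result of [PRS]. It is the best estimate I know without curvature assumptions, and it is the one quoted in the recent survey [C, (4.6)].

### New results

Call a positive function $k\in C^1[0,\infty)$ *admissible* if
$$k'(r)/k(r)\to0\quad\text{and}\quad K(r):=\int_0^rk\to\infty\qquad(r\to\infty).$$
Then $k'/k$ is bounded and $k=o(K)$. Examples are $k=A(1+r^2)^{-\mu/2}$ with $\mu\le1$.

**Theorem 1.** Suppose that $\lambda\le-k(r)$ with $k$ admissible, and that $(H_0)$ holds. If $f$ is not constant, then $M$ is noncompact and
$$\liminf_{r\to\infty}\frac{\max_{\partial B_r}|\nabla f|}{K(r)}\ge1 .$$

**Theorem 2.** For $n\ge3$ and $0\le\theta<2$ there is $c(n,\theta)>0$ with the following property. If $\lambda\le-k(r)$ with $k$ admissible, $(H_\theta)$ holds, and
$$\limsup_{r\to\infty}|\nabla f|/K(r)<c(n,\theta),$$
then $f$ is constant.

Neither theorem assumes a lower bound on $\lambda$. For $\lambda\le-A(1+r^2)^{-\mu/2}$, both give triviality when $|\nabla f|=o(r^{1-\mu})$ if $\mu<1$, and when $|\nabla f|=o(\log r)$ if $\mu=1$. In particular, Theorem 1 contains the theorem of [PRRS] and at least triples its growth exponent.

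**Theorem 3.** If $\lambda\equiv-1/2$ and $f$ is not constant, there is $c\in\mathbb R$ such that, as $r\to\infty$,
$$\max_{\partial B_r}(-f)=\tfrac14(r+c)^2+O(1),\qquad \max_{\partial B_r}|\nabla f|=\tfrac12r+O(1).$$

So the error $r^{3/2}\sqrt{\log r}$ in (1.1) can be replaced by $r$. The next result shows that the hypotheses of Theorems 1 and 2 are sharp.

**Proposition 4.**

(a) Let $n\ge2$, and let $k$ be smooth, positive, nonincreasing, and constant near $0$. Then $\mathbb R^n$ carries a complete nontrivial almost soliton with $\lambda=-k(r)$, $\langle\nabla f,\nabla\lambda\rangle\le0$ and $|\nabla f|\le K(r)+C$.

(b) For every $n\ge3$ there is a complete noncompact nontrivial almost soliton satisfying $(H_2)$, with $\lambda$ between two negative constants and $|\nabla f|\to0$ at infinity.

By (a), the rate $K$ and the constant $1$ in Theorem 1 are optimal, and there are nontrivial examples with bounded gradient when $\int_0^\infty k<\infty$. By (b), the range $\theta<2$ in Theorem 2 is optimal. We do not determine the best value of $c(n,\theta)$ for $\theta>0$.

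The main new tool is a Harnack inequality for $\lambda$ (Proposition 7). It replaces the lower bound on $\lambda$.

## 2. Preliminaries

Put
$$u=-f,\quad\kappa=-\lambda>0,\quad w=|\nabla u|,\quad L=\Delta+\langle\nabla u,\nabla\,\cdot\,\rangle,\quad P=Lu .$$
Then $\operatorname{Ric}=\nabla^2u-\kappa g$. The operator $L$ is symmetric for $dm=e^u\,d\mathrm{vol}$, and $\operatorname{avg}$ denotes the average with respect to $m$. Replacing $g$ by $\omega^2g$, with $\omega>0$ constant, replaces $(w,\kappa,P)$ by $(w/\omega,\kappa/\omega^2,P/\omega^2)$ and preserves $(H_\theta)$.

### Identities

The following are equivalent to formulas in [PRRS, §2]. The scalar curvature is $S=\Delta u-n\kappa$. The Bianchi identity gives $\frac12dS=d\Delta u+\operatorname{Ric}(\nabla u,\cdot)-d\kappa$, and $\operatorname{Ric}(\nabla u,\cdot)=\frac12d(w^2)-\kappa\,du$. Hence
$$dP=2\kappa\,du-(n-2)\,d\kappa. \tag{2.1}$$
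Applying $d$ gives $d\kappa\wedge du=0$, so
$$dP\wedge du=0. \tag{2.2}$$
By (2.1), condition $(H_\theta)$ is equivalent to
$$\langle\nabla P,\nabla u\rangle\ge(2-\theta)\kappa w^2. \tag{2.3}$$
Bochner's formula reads $\frac12L(w^2)=|\nabla^2u|^2+\langle\nabla P,\nabla u\rangle-\kappa w^2$. Under $(H_0)$, Kato's inequality therefore gives
$$Lw\ge\kappa w, \tag{2.4}$$
classically on $\{w>0\}$ and weakly on $M$.

### Laplacian comparison

Let $\rho$ be the distance from some point. Let $\gamma:[0,\ell]\to M$ be the final segment, of length $0<\ell\le\rho(y)$, of a unit speed minimizing geodesic from that point to $y$. The second variation formula gives
$$\Delta\rho(y)\le\frac{n-1}{\ell}-\int_0^\ell\frac{t^2}{\ell^2}\operatorname{Ric}(\dot\gamma,\dot\gamma)\,dt.$$
Inserting the equation and integrating by parts, as in [WW], we obtain
$$L\rho(y)\le\frac{n-1}\ell+\int_0^\ell\Big(\frac{t^2}{\ell^2}\,\kappa\circ\gamma+\frac{2t}{\ell^2}(u\circ\gamma)'\Big)dt\le\frac{n-1}\ell+\max_\gamma w+\int_\gamma\kappa. \tag{2.5}$$
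At cut points, such upper bounds are meant in Calabi's barrier sense, which suffices for the maximum principle. We also use the standard fact that the distribution $L\rho$ is at most its pointwise value off the cut locus.

### The weak Harnack inequality

Suppose that $M$ is noncompact and that $\kappa,w\le\Lambda$ on $B(x,20R)$. On this ball,
$$\operatorname{Ric}+\nabla^2f-df\otimes df\ge-(\Lambda+\Lambda^2)g .$$
Consequently $m$ satisfies the doubling, Poincaré and Sobolev inequalities on balls in $B(x,4R)$, with constants depending only on $n,\Lambda,R$; see [WW] and [MW, §3].

We use the standard consequence obtained by Moser iteration ([SC]; compare [GT, Theorem 8.18]). There are $C$ and $s\in(1,\infty)$, depending only on $n,\Lambda,R$, with the following property. If $\zeta\ge0$ is Lipschitz and $L\zeta\le E$ weakly on $B(x,4R)$, with $E\ge0$ bounded, then
$$\operatorname{avg}_{B(x,2R)}\zeta\le C\Big(\inf_{B(x,R)}\zeta+\big(\operatorname{avg}_{B(x,4R)}E^s\big)^{1/s}\Big). \tag{2.6}$$

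**Lemma 5.** In this setting, suppose also that $\zeta(x)=0$ and $L\zeta\le E-\Theta$ weakly, with $\Theta\ge0$ bounded. Then
$$\operatorname{avg}_{B(x,R)}(\zeta+\Theta)\le C(n,\Lambda,R)\big(\operatorname{avg}_{B(x,4R)}E^s\big)^{1/s}.$$

*Proof.* Let $\chi$ be a smooth nonincreasing function of $d(x,\cdot)$, equal to $1$ on $B(x,R)$ and compactly supported in $B(x,2R)$. By (2.5), $L\chi\ge-C$ weakly. Hence
$$\int\Theta\chi\,dm\le\int E\chi\,dm+\int\langle\nabla\zeta,\nabla\chi\rangle\,dm\le\int_{B(x,2R)}(E+C\zeta)\,dm .$$
Now use (2.6) and doubling. ∎

## 3. A Harnack inequality for the soliton function

By (2.2) and (2.3), under $(H_2)$ the function $P$ is a nondecreasing function of $u$ near each regular point of $u$. We cannot assume that this holds globally. The next lemma avoids the difficulty by using primitives of the closed forms $a(P)\,du$. Write $d_x=d(x,\cdot)$.

**Lemma 6.** Let $M$ be simply connected and assume $(H_\theta)$ with $\theta\le2$. Let $q\ge0$, $\ell>0$ and $0<p<|P(x)|$. Let $\varphi$ be a smooth even function with $\varphi(0)=0$, $\varphi'>0$ on $(0,\ell]$, and
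$$\varphi(\ell)>\ell\max_{\overline B(x,\ell)}|P|^qw. \tag{3.1}$$
Then there is $y\in B(x,\ell)$ at which every barrier upper bound for $L(\varphi\circ d_x)$ is at least
$$\tfrac12p^{q+1}+\sqrt{2(2-\theta)q\,\kappa(y)}\;\varphi'(d_x(y)). \tag{3.2}$$

*Proof.* By Sard's theorem we may increase $p$ slightly so that $\pm p$ are regular values of $P$. Put $a(t)=\operatorname{sgn}(t)|t|^q$ for $|t|>p$, and $a(t)=0$ otherwise.

Approximate $a$ pointwise and locally boundedly by smooth functions $a_i$. By (2.2), the forms $a_i(P)\,du$ are closed, hence exact. Passing to the limit in their primitives, we obtain a locally Lipschitz function $F$ with $F(x)=0$ whose increment along any smooth curve is $\int a(P)\,du$.

By (3.1), the maximum of $F-\varphi\circ d_x$ over $\overline B(x,\ell)$ is attained at some $y\in B(x,\ell)$. We claim that $|P(y)|>p$.

Suppose not, so that $y\ne x$. If $|P(y)|<p$, then $F$ is constant near $y$. If $|P(y)|=p$, then near $y$ the function $F$ is constant on the side $\{|P|\le p\}$ of the hypersurface $\{|P|=p\}$. On the other side it is nondecreasing along the flow of $\nabla|P|$, because
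$$\langle\nabla F,\nabla|P|\rangle=|P|^q\langle\nabla u,\nabla P\rangle\ge0 .$$
In both cases $F$ has a local minimum at $y$. Since $F-\varphi\circ d_x$ has a maximum there, $d_x$ has a local minimum at $y\neq x$. This is impossible, and the claim follows.

So $F$ is smooth near $y$. At $y$ we have $|P|^qw=|\nabla F|=\varphi'(d_x)$, and (2.3) gives
$$LF\ge|P|^{q+1}+(2-\theta)q\kappa|P|^{q-1}w^2\ge\tfrac12|P|^{q+1}+\sqrt{2(2-\theta)q\kappa}\,|P|^qw .$$
The maximum principle finishes the proof. ∎

**Proposition 7.** Let $n\ge3$ and assume $(H_2)$. Let $\omega>0$ and suppose that $w\le\omega$ on $B(x,1/\omega)$. Then, with $C=C(n)$,
$$\omega^2+\kappa\le C\big(\omega^2+\kappa(x)\big)\quad\text{on }B\big(x,\tfrac1{8\omega}\big), \tag{3.3}$$
$$|P(x)|\le C\omega\sqrt{\omega^2+\kappa(x)}. \tag{3.4}$$
Moreover, the distance $\rho$ from any point other than $x$ satisfies
$$L\rho(x)\le\frac{n-1}{\rho(x)}+C\sqrt{\omega^2+\kappa(x)}. \tag{3.5}$$

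*Proof.* Scale so that $\omega=1$. For (3.3) and (3.4) we may pass to the universal cover, since its balls project onto balls of the same radius. Put $N(t)=\max_{\overline B(x,t)}(1+\kappa)$.

Let $0\le t<s\le\frac14$, $z\in\overline B(x,t)$ and $0<\ell\le s-t$. By (2.5),
$$L(d_z^2)\le2n+2\ell+2\ell^2N(s)\quad\text{on }B(z,\ell).$$
Lemma 6 at $z$, with $q=0$ and $\varphi(d)=2d^2/\ell$, gives $|P(z)|\le C(\ell^{-1}+\ell N(s))$. Taking $\ell=\min\{s-t,N(s)^{-1/2}\}$, we get
$$\max_{\overline B(x,t)}|P|\le C\Big(\frac1{s-t}+\sqrt{N(s)}\Big). \tag{3.6}$$

Next, integrate (2.1) along minimizing geodesics from $x$. Since $n-2\ge1$, this gives
$$N(t)\le N(0)+2tN(t)+2\max_{\overline B(x,t)}|P| .$$
Using $2t\le\frac12$, (3.6), Young's inequality and $N(0)\ge1$, we find
$$N(t)\le\tfrac14N(s)+\frac{CN(0)}{s-t}.$$
Iterating along $t_i=\frac14-2^{-i-3}$ yields
$$N(\tfrac18)\le4^{-j}N(\tfrac14)+CN(0)\sum_{i<j}4^{-i}2^{i+4}.$$
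Letting $j\to\infty$ proves (3.3). Then (3.6) with $t=0$ and $s=\frac18$ gives (3.4). Finally, (3.5) follows from (3.3) and (2.5) with $\ell=\min\{\rho(x),\frac18(1+\kappa(x))^{-1/2}\}$. ∎

Chaining (3.3) along geodesics shows that, if $w\le\omega$ on $B(x,(R+1)/\omega)$, then
$$C(n,R)^{-1}\le\frac{\omega^2+\kappa}{\omega^2+\kappa(x)}\le C(n,R)\quad\text{on }B(x,R/\omega). \tag{3.7}$$

## 4. Proof of Theorem 1

By (2.4), $w$ has no positive local maximum. So $M$ is noncompact, and
$$W(R):=\max_{\overline B_R}w=\max_{\partial B_R}w .$$

### 4.1. The case $n\ge3$

Fix $b\in(0,1)$ and a point $x_0$ with $w(x_0)>0$. Let $\hat K$ be a nondecreasing $C^2$ function that is constant near $0$ and equals $K$ on $[1,\infty)$. For integers $j\ge2$ put
$$\Psi_j=w+j\log w-b\hat K(r),$$
with the value $-\infty$ where $w=0$.

**Claim.** For some $j$, there is no point $x$ such that $\Psi_j(x)\ge\Psi_j(x_0)$ and $\Psi_j\le\Psi_j(x)$ on $B(x,1)$.

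The claim implies the theorem. Indeed, for that $j$ and large $R$, the maximum of $\Psi_j$ on $\overline B_R$ is attained where $r>R-1$. Thus
$$W(R)+j\log W(R)\ge bK(R-1)+\Psi_j(x_0).$$
Since $K(R-1)/K(R)\to1$, this gives $\liminf W/K\ge b$. Now let $b\to1$.

To prove the claim, suppose that such a point $x_j$ exists for every $j$.

**Step 1: rescaling.** Put $r_j=r(x_j)$, $w_j=w(x_j)>0$ and $\omega_j=w_j+j$. Define a positive function $\beta=\beta_j$ of $r$ by
$$\beta+j\log\beta=b\hat K+\Psi_j(x_j).$$
Then $w\le\beta(r)$ on $B(x_j,1)$, with equality at $x_j$. Also
$$\frac{\beta'}\beta=\frac{b\hat K'}{\beta+j},\qquad\frac{\beta''}\beta=\frac{b\hat K''}{\beta+j}+\frac{jb^2(\hat K')^2}{(\beta+j)^3}. \tag{4.1}$$
If $r_j$ had a bounded subsequence, then (2.4), (2.5), (4.1) and the maximum principle would give $\kappa(x_j)=O(1/j)$ along it. This contradicts $\kappa>0$. Hence $r_j\to\infty$.

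The inequality $\Psi_j(x_j)\ge\Psi_j(x_0)$ gives $K(r_j)\le C\omega_j\log\omega_j$. Since $k=o(K)$ and $\omega_j\to\infty$,
$$\delta_j:=k(r_j)/\omega_j^2\to0 .$$
Fix $R>0$. For $|r-r_j|\le R/\omega_j$ we have $k(r)=(1+o(1))k(r_j)$. Since $0\le\beta'\le k$, we also have $\beta+j=(1+o(1))\omega_j$ there.

Put
$$v=w/w_j,\qquad\rho=\omega_jr,\qquad h(\rho)=\beta(\rho/\omega_j)/w_j,$$
and replace $g$ by $\omega_j^2g$. For the rest of the proof, $L$, $\kappa$, $m$ and the balls $D_R=B(x_j,R)$ refer to the rescaled metric. By (4.1), for each fixed $R$ the following hold uniformly on $D_R$ as $j\to\infty$:
$$h=1+o(1),\qquad h'=(b+o(1))\delta_j,\qquad h''=o(\delta_j),$$
$$|\nabla u|\le1+o(1),\qquad\kappa\ge(1-o(1))\delta_j .$$
Moreover, $Lv\ge\kappa v$ and $v\le h(\rho)$ on $D_R$, and $v=h(\rho)=1$ at $x_j$.

The maximum principle at $x_j$ and (3.5), with $\omega=2$, give
$$\kappa(x_j)\le C\delta_j\sqrt{1+\kappa(x_j)}.$$
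So $\kappa(x_j)\to0$. By (3.7) and (3.5), for each $R$ and all large $j$,
$$\kappa\le C_R\quad\text{and}\quad L\rho\le C_R\qquad\text{on }D_R. \tag{4.2}$$
In particular, doubling and Lemma 5 apply at every fixed scale, with constants independent of $j$.

**Step 2: $\kappa$ is small on average.** Let $Z$ be the pointwise value of $L\rho$ off the cut locus of $o$, and put
$$\zeta=(h(\rho)-v)/\delta_j .$$
Then $\zeta\ge0$ on $D_R$ and $\zeta(x_j)=0$. Weakly on $D_R$,
$$L\zeta\le bZ_++o(1)-\kappa v/\delta_j. \tag{4.3}$$
Apply Lemma 5 with $E$ a constant and $\Theta=\kappa v/\delta_j$. It gives
$$\operatorname{avg}_{D_R}\big(h(\rho)-v+\kappa v\big)\le C_R\,\delta_j .$$
Since $\kappa\le\kappa v+C_R|1-v|$, we conclude that, for every $R$,
$$\operatorname{avg}_{D_R}|1-v|\to0,\qquad\operatorname{avg}_{D_R}\kappa\to0. \tag{4.4}$$

**Step 3: sharp Laplacian comparison on average.** We average (2.5) over geodesics, in the spirit of the Cheeger–Colding segment inequality. Fix $\ell>0$. For $y\in D_4$ off the cut locus and $0\le t\le\ell$, let $T_ty$ be the point at distance $t$ from $y$ on the minimizing geodesic to $o$. By (2.5),
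$$Z(y)\le1+o(1)+\frac{n-1}\ell+\int_0^\ell\kappa(T_ty)\,dt .$$
In polar coordinates about $o$, write $dm=J\,d\rho\,d\xi$. The map $T_t$ is the translation $\rho\mapsto\rho-t$, and $\partial_\rho\log J=Z\le C_{4+\ell}$ on $D_{4+\ell}$. Therefore
$$\int_{D_4}\kappa\circ T_t\,dm\le e^{\ell C_{4+\ell}}\int_{D_{4+\ell}}\kappa\,dm .$$
By (4.4) and doubling, $\limsup_j\operatorname{avg}_{D_4}(Z-1)_+\le(n-1)/\ell$. As $\ell$ is arbitrary,
$$\operatorname{avg}_{D_4}(Z-1)_+\to0. \tag{4.5}$$

**Step 4: contradiction.** Since $\kappa\ge(1-o(1))\delta_j$, inequality (4.3) gives, on $D_4$,
$$L\zeta\le E_j-(1-b),\qquad E_j=(Z-1)_++|1-v|+\varepsilon_j,$$
for some positive numbers $\varepsilon_j\to0$. The functions $E_j$ are uniformly bounded by (4.2). By (4.4) and (4.5), $\operatorname{avg}_{D_4}E_j^s\to0$ for every $s\in[1,\infty)$.

Lemma 5 with $R=1$ and $\Theta=1-b$ now gives $1-b\le o(1)$. This contradiction proves the claim. ∎

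### 4.2. The case $n=2$

Here $\nabla^2u=\frac12(\Delta u)g$. By Tashiro's classification [T], a complete noncompact surface with a nonconstant solution of this equation has a warped metric $dt^2+\phi(t)^2d\vartheta^2$. Either $t\in\mathbb R$, or $t\in[0,\infty)$ with a pole at $t=0$. Moreover $u=u(t)$, and $w=|u'|$ vanishes exactly at the pole, if there is one.

Since $P=2u''+(u')^2$, identity (2.1) becomes
$$w''+u'w'=\kappa w .$$
After reversing $t$ if necessary in the first case, there is $t_0$ with $w(t_0)>0$ and $w'(t_0)\ge0$. Since $(e^uw')'=e^u\kappa w>0$, we have $w'>0$ for $t>t_0$. Hence $w''\ge w(\kappa-w')$ there.

Along a fixed $t$-line we have $r=t+O(1)$, so $\kappa\ge(1-o(1))k(t)$. The positive function $\xi=w'/k(t)$ therefore satisfies
$$\xi'\ge w\,(1-o(1)-\xi)-\xi k'/k .$$
Let $b<1$. Since $w\ge w(t_0)$ and $k'/k\to0$, for large $t$ the derivative $\xi'$ is bounded below by a positive constant wherever $\xi\le b$. So eventually $w'\ge bk$. It follows that $\liminf W/K\ge b$, and we let $b\to1$. ∎

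## 5. Proof of Theorem 2

Inequality (2.4) is no longer available, so we work with $P$ instead of $w$. In this section $n\ge3$, $(H_\theta)$ holds with $\theta<2$, and the constants $C,C_1,c$ depend only on $n$ and $\theta$.

**Lemma 8.** Suppose that $P(x)\ne0$ and $w\le\omega$ on $B(x,\ell+1/\omega)$. Suppose also that $\kappa\ge k_0>0$ and $|P|\le e^\eta|P(x)|$ on $B(x,\ell)$. Put $\Omega=\sqrt{\omega^2+k_0}$. Then
$$\Omega\ell\le C_1\Big(1+\frac{\eta\,\Omega^2}{k_0}+\log_+\frac{\omega\Omega}{|P(x)|}\Big).$$

*Proof.* Pass to the universal cover. For $0<p<|P(x)|$ and $q>0$, put
$$\varphi(d)=\frac{p^{q+1}}{4n\Omega^2}(\cosh\Omega d-1).$$
We have $t^{-1}\sinh t\le\cosh t\le1+\sinh t$ for $t>0$. On $B(x,\ell)$ we also have $\Omega^2\le\omega^2+\kappa\le\Omega^2\kappa/k_0$. So (3.5) gives
$$L(\varphi\circ d_x)\le\tfrac14p^{q+1}+C\,\Omega\sqrt{\kappa/k_0}\;\varphi'(d_x)\quad\text{on }B(x,\ell).$$
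Choose $q=C^2\Omega^2/(2(2-\theta)k_0)$. This upper bound is then smaller than (3.2) at every point, so (3.1) must fail. Letting $p\to|P(x)|$, we obtain
$$\frac{\cosh\Omega\ell-1}{\Omega\ell}\le4n\,e^{q\eta}\frac{\omega\Omega}{|P(x)|}.$$
Since $(\cosh t-1)/t\ge e^{t/2}$ for $t\ge6$, the lemma follows. ∎

**Lemma 9.** If $w\le\omega$ on $B(x,3/\omega)$, then $|P(x)|\le C\omega^2$.

*Proof.* Scale so that $\omega=1$, and assume $P(x)\ne0$. Let $y$ maximize $(1-d_x)|P|$ on $\overline B(x,1)$. Put $p=|P(y)|$ and $\ell=(1-d_x(y))/2$. Then $|P(x)|\le2\ell p\le p$, and $|P|\le2p$ on $B(y,\ell)$.

By (3.4) and (3.7), $1+\kappa\ge c^2p^2$ on $B(y,\ell)$. If $cp\le2$, we are done. Otherwise apply Lemma 8 at $y$, with $k_0=c^2p^2-1$, $\Omega=cp$ and $\eta=\log2$. It gives $\ell p\le C$, and hence $|P(x)|\le2C$. ∎

*Proof of Theorem 2.* We take $c(n,\theta)=a:=1/(96C_1)$. Suppose that $u$ is not constant. By (2.3) there is $x_0$ with $P(x_0)\ne0$.

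Put $G=K+T$, where $T$ is a large constant. Then $w\le aG(r)$ on $M$. Since $k=o(K)$, we have $\sup k/G\to0$ as $T\to\infty$. So for large $T$ and every $x$,
$$w\le2aG(r(x))\quad\text{on }B(x,1).$$
Lemma 9 gives $|P|\le CG(r)^2$. Therefore $|P|/G(r)^3$ attains a positive maximum at some point $x=x_T$.

Put $G_*=G(r(x))\ge T$ and $k_*=k(r(x))$. If $T\ge K(r(x_0))$, maximality gives $|P(x)|\ge|P(x_0)|/8$.

Fix $\ell\in(0,\frac12]$, independent of $T$, with $\ell\sup|k'/k|\le\log2$. For large $T$, Lemma 8 applies at $x$ with
$$\omega=2aG_*,\qquad k_0=k_*/2,\qquad\eta=6k_*\ell/G_* .$$
For large $T$ we also have $k_0\le\omega^2$. Thus $\omega^2\le\Omega^2\le2\omega^2$ and $\eta\Omega^2/k_0\le48a\,\omega\ell$. By the choice of $a$,
$$\tfrac12\omega\ell\le C_1\Big(1+\log_+\frac{16\omega^2}{|P(x_0)|}\Big).$$
This fails as $T\to\infty$, because $\omega\ge2aT$. ∎

## 6. Proof of Theorem 3

Here $\kappa=\frac12$. By (2.1) we may add a constant to $u$ so that $Lu=u$. Every complete expanding soliton with this value of $\lambda$ has $S\ge-n/2$ [PRS, Z]. Equivalently $\Delta u\ge0$, so $w^2\le u$. The strong maximum principle then gives $u>0$. The function $\psi=2\sqrt u$ satisfies
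$$|\nabla\psi|\le1,\qquad w\le\frac\psi2,\qquad L\psi\ge\frac\psi2-\frac1\psi. \tag{6.1}$$

Put $\Phi(r)=\max_{\overline B_r}\psi$. This maximum is attained on $\partial B_r$, because $Lu>0$. Both $\Phi$ and $D(r):=r-\Phi(r)$ are nondecreasing and $1$-Lipschitz. Let $D_\infty=\lim_{r\to\infty} D(r)\in(-\infty,+\infty]$. By Theorem 1,
$$\Phi(r)\ge2W(r)\ge(1-o(1))r .$$

We claim that there is $A>0$ with
$$D(r)+A/r\ge D_\infty\quad\text{for all }r>0. \tag{6.2}$$
Otherwise, for every $A>0$ the function $D(r)+A/r$ attains its minimum on $(0,\infty)$ at some $R$. Since $D$ is $1$-Lipschitz, $\alpha:=A/R^2\le1$. So $R\ge\sqrt A$, and $\psi_0:=\Phi(R)\ge R/2$ once $A$ is large. Minimality says that
$$\Phi(s)\le\psi_0+(s+A/s)-(R+A/R)\quad\text{for all }s>0. \tag{6.3}$$

Choose $x\in\partial B_R$ with $\psi(x)=\psi_0$. Let $\gamma:[0,\ell]\to M$ be the final segment, of length $\ell=R/4$, of a minimizing geodesic from $o$ to $x$. By (6.1) and (6.3),
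$$(u\circ\gamma)'(t)\le\tfrac12\psi(\gamma(t))\le\tfrac12\big(\psi_0-(1-2\alpha)(\ell-t)\big).$$
Insert this in the first inequality of (2.5). The curvature term $\ell/6$ cancels:
$$Lr(x)\le\frac{n-1}\ell+\frac\ell6+\frac{\psi_0}2-(1-2\alpha)\frac\ell6=\frac{\psi_0}2+\frac{4(n-1)}R+\frac{\alpha R}{12}.$$

Let $\bar r\ge r$ be a smooth upper barrier at $x$. Then $\psi\le\Phi(\bar r)$, so (6.3) shows that $\psi-\bar r-A/\bar r$ has a local maximum at $x$. Since $0\le1-\alpha\le1$, we obtain
$$\frac{\psi_0}2-\frac1{\psi_0}\le(1-\alpha)\frac{\psi_0}2+\frac{4(n-1)}R+\frac{\alpha R}{12}+\frac{2\alpha}R .$$
Using $\psi_0\ge R/2$ and $\alpha\le1$, we get $\alpha R/6\le4n/R$, that is, $A\le24n$. This is false for large $A$, so (6.2) holds.

By (6.2), $D_\infty$ is finite and $0\le D_\infty-D(r)\le A/r$. Hence $\Phi(r)=r-D_\infty+O(1/r)$, and
$$\max_{\partial B_r}u=\tfrac14\Phi(r)^2=\tfrac14(r-D_\infty)^2+O(1).$$
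Finally,
$$\tfrac14\big(\Phi(r)^2-\Phi(r-1)^2\big)\le W(r)\le\tfrac12\Phi(r),$$
which gives $W(r)=r/2+O(1)$. ∎

## 7. Proof of Proposition 4

**(a)** Take $g=dr^2+\phi(r)^2g_{S^{n-1}}$ and $u=u(r)$. Put $y=u'$, $H=\phi'/\phi$ and $z=y+(n-1)H$. The equation $\operatorname{Ric}=\nabla^2u-k(r)g$ is equivalent to
$$z'=k-(n-1)H^2,\qquad H'=k+(n-2)\phi^{-2}-zH .$$
On an interval $(0,r_0]$ where $k$ is constant, use the Gaussian solution $\phi=r$, $y=k(0)r$. It is smooth at the origin. Continue it as a maximal solution of the system for $(\log\phi,H,z)$.

We have $H'>0$ at any zero of $H$, so $H$ stays positive. Since $P=y'+zy$, identity (2.1) gives
$$y''+zy'=\big(k+(n-1)H^2\big)y-(n-2)k' .$$
At a first zero of $y'$ this would force $y''>0$, which is impossible. So $y'$ and $y$ stay positive.

Since $z'\le k$, for $r\ge r_0$ both $y$ and $(n-1)H$ lie between $0$ and $z\le K+C$. The solution therefore exists for all $r$, and $g$ is complete. Moreover $|\nabla f|=y\le K+C$ and $\langle\nabla f,\nabla\lambda\rangle=yk'\le0$.

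**(b)** We use a conformal change of the Riemannian version of the Janus solution of the Einstein–dilaton equations [BGH, FNSS]. Let $\Sigma^{n-1}$ be a closed hyperbolic manifold. Choose $a>0$ with $\frac{n-2}{n-1}<a^2<1$, and put $\varepsilon=a^{2n-4}(1-a^2)$. Solve
$$\phi''=\phi-(n-2)\varepsilon\phi^{3-2n},\qquad\phi(0)=a,\quad\phi'(0)=0 .$$
The solution is even and satisfies $c\phi\le\phi''\le\phi$ for some $c>0$. So it is defined on $\mathbb R$ and grows exponentially. It has the first integral
$$(\phi')^2=\phi^2-1+\varepsilon\phi^{4-2n}.$$

On $\mathbb R\times\Sigma$ put
$$\tilde g=dt^2+\phi^2g_\Sigma,\qquad u(t)=(n-2)\sqrt{(n-1)\varepsilon}\int_0^t\phi^{1-n}.$$
The warped product formulas give
$$\tilde\Delta u=0,\qquad\widetilde{\operatorname{Ric}}=\frac{du\otimes du}{n-2}-(n-1)\tilde g .$$
Since $u$ is bounded, the metric $g=e^{-2u/(n-2)}\tilde g$ is complete. The conformal change formulas give $Lu=e^{2u/(n-2)}\tilde\Delta u=0$ and
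$$\widetilde{\operatorname{Ric}}=\operatorname{Ric}-\nabla^2u+\frac{du\otimes du-(Lu)g}{n-2}.$$
Hence $\operatorname{Ric}=\nabla^2u-\kappa g$ with $\kappa=(n-1)e^{2u/(n-2)}$, which lies between two positive constants. Since $(n-2)\,d\kappa=2\kappa\,du$, equality holds in $(H_2)$. Finally, $f=-u$ is not constant, and $|\nabla f|\to0$ as $|t|\to\infty$. ∎

## References

[BGH] D. Bak, M. Gutperle, S. Hirano, *A dilatonic deformation of AdS₅ and its field theory dual*, JHEP 05 (2003), 072.

[C] H.-D. Cao, *On curvature estimates for four-dimensional gradient Ricci solitons*, arXiv:2510.06059.

[FNSS] D. Z. Freedman, C. Núñez, M. Schnabl, K. Skenderis, *Fake supergravity and domain wall stability*, Phys. Rev. D 69 (2004), 104027; arXiv:hep-th/0312055.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[MW] O. Munteanu, J. Wang, *Analysis of weighted Laplacian and applications to Ricci solitons*, Comm. Anal. Geom. 20 (2012), 55–94; arXiv:1112.3027.

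[PRRS] S. Pigola, M. Rigoli, M. Rimoldi, A. G. Setti, *Ricci almost solitons*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 10 (2011), 757–799; arXiv:1003.2945.

[PRS] S. Pigola, M. Rimoldi, A. G. Setti, *Remarks on non-compact gradient Ricci solitons*, Math. Z. 268 (2011), 777–790; arXiv:0905.2868.

[SC] L. Saloff-Coste, *Aspects of Sobolev-Type Inequalities*, Cambridge University Press, 2002.

[T] Y. Tashiro, *Complete Riemannian manifolds and some vector fields*, Trans. Amer. Math. Soc. 117 (1965), 251–275.

[WW] G. Wei, W. Wylie, *Comparison geometry for the Bakry–Emery Ricci tensor*, J. Differential Geom. 83 (2009), 377–405.

[Z] S. Zhang, *On a sharp volume estimate for gradient Ricci solitons with scalar curvature bounded below*, Acta Math. Sin. (Engl. Ser.) 27 (2011), 871–882; arXiv:0909.0716.
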